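\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Heavy axion-like particles at the FCC-hh beyond the reach of
exclusive light-by-light scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonant production of heavy axion-like particles (ALPs) by photon
fusion is studied for pp collisions at 100 TeV with 30 ab$^{-1}$.
Existing light-by-light projections keep only events in which both
protons survive. We compute the smallest ALP-photon coupling $f_a^{-1}$
that such a search could exclude with a perfect detector and no
background. We then pass this floor, using a closed-form leading-order
lower bound on the inelastic photon flux. An untagged diphoton search
gives projected 95\% C.L. limits of $1.6$, $2.5$ and
$6.7\times10^{-3}$ TeV$^{-1}$ at $m_a=20$, 28 and 40 TeV, a factor of
1.6--2.1 below the floor. At the two highest masses no photon-fusion
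search can do better by more than a factor of 1.22. With one tagged
proton, and with absorption and pile-up neglected as in earlier work,
the limits are $(3.2-6.4)\times10^{-4}$ TeV$^{-1}$ for $m_a=2.5-10$
TeV. They are below the floor above about 3 TeV.
\end{abstract}

\section{Introduction}

\.{I}nan and Kisselev \cite{IK} recently studied the ALP contribution
to light-by-light (LbL) scattering in pp, pPb and PbPb collisions at the
FCC-hh. They gave limits for ALP masses up to 3 TeV. Their best limit
comes from pp collisions near $m_a=1$ TeV, and they report it to be at
least ten times stronger than the LHC bound of about 0.03 TeV$^{-1}$.

ALPs are pseudoscalars whose mass and couplings are unrelated. An ALP
coupled to photons would appear as a diphoton resonance, and proton
tagging is an established way to look for it \cite{Baldenegro}. Other
FCC studies can be found in \cite{Bauer,Coelho}. The exclusive FCC-hh
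projections collected in \cite{Gue} extend to about 30 TeV. The latest
study of non-resonant LbL scattering at this collider is \cite{Tekin}.

The exclusive projections use only the first of the processes
\begin{align}
pp&\to p\,(\gamma\gamma\to a\to\gamma\gamma)\,p\;,\label{el}\\
pp&\to p\,(\gamma\gamma\to a\to\gamma\gamma)\,X\;,\label{sd}\\
pp&\to X\,(\gamma\gamma\to a\to\gamma\gamma)\,X'\;,\label{dd}
\end{align}
where $X$ and $X'$ are dissociated protons. The importance of the other
two is known from the LHC. Inclusive photon fusion was used in
\cite{Jaeckel,750}, and the single proton tag in
\cite{Tasevsky,ATLAS}. Boson fusion into pseudoscalars at 100 TeV has
been studied in other final states \cite{Molinaro}.

The new element here is a demonstration that \eqref{sd} and \eqref{dd}
take the FCC-hh past \emph{every} search based on \eqref{el}. We compare
our limits with a floor that applies to all such searches, so the
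comparison does not depend on the cuts of any one of them. The reason
for the gain is simple. At fixed $m_a/\sqrt s$ the signal depends only
logarithmically on $s$, while the $q\bar q\to\gamma\gamma$ background
falls as $1/s$. For the heaviest ALPs, exclusivity therefore discards
most of the signal and removes almost no background.

All numbers below follow from closed formulas and short sums. No event
generation or detector simulation is used.

\section{Resonant production of ALP}

We use the interaction of \cite{IK},
\begin{equation}
\mathcal L_{\rm int}=-\frac1{f_a}\,aF_{\mu\nu}\tilde F^{\mu\nu}\;,\qquad
\Gamma(a\to\gamma\gamma)=\frac{m_a^3}{4\pi f_a^2}\;,
\end{equation}
and set $\mathrm{Br}(a\to\gamma\gamma)=1$. For a narrow resonance, both
the floor and our limits scale as $\mathrm{Br}^{-1/2}$.

The narrow-width cross section is
$\hat\sigma=(2\pi m_a^2/f_a^2)\,\delta(\hat s-m_a^2)$. Let
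$\Phi(x)=xf_{\gamma/p}(x)$, where $x$ is the energy fraction of the
photon, and define
\begin{equation}\label{lumi}
L[\Phi,\Phi']=\int dy\,\Phi(x_1)\,\Phi'(x_2)\;,\qquad
x_{1,2}=\frac{m_a}{\sqrt s}\,e^{\pm y}\;.
\end{equation}
With acceptance times efficiency $A$, the number of signal events is
\begin{equation}\label{S}
S=30\,\mathrm{ab}^{-1}\times\frac{2\pi}{f_a^2}\,A\,L
 =7.34\times10^{10}\,A\,L\left(\frac{\mathrm{TeV}}{f_a}\right)^2 .
\end{equation}
The photon distribution is a sum $\Phi=\Phi_{\rm el}+\Phi_{\rm in}$ of
elastic and inelastic parts \cite{Gluck,LUX}. We take $\alpha=1/137$.

\subsection{Elastic photon distribution in proton}

With dipole electric and magnetic form factors (scale 0.71 GeV$^2$) and
no upper cut on the virtuality, the spectrum of \cite{Budnev} reads
\begin{align}\label{Phiel}
\Phi_{\rm el}(x)=\frac\alpha\pi(1-x)\Big\{&(1+7.16v)
\Big[-\ln(1-p)-p-\frac{p^2}2-\frac{p^3}3\Big]-p^3\nonumber\\
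&-0.0277\Big(1+\frac v4\Big)
\Big[\ln(1-\beta)+\beta+\frac{\beta^2}2+\frac{\beta^3}3\Big]\Big\}\,.
\end{align}
Here $v=x^2/(1-x)$, $p=1/(1+1.24v)$ and $\beta=-3.96p$.

\subsection{Inelastic photon distribution in proton}

Put $\xi=\ln(1/x)$, and let $*$ denote convolution on $\xi\geq0$. At
leading order (LO), keeping only virtualities above $Q_0^2=2$ GeV$^2$,
\begin{equation}\label{Phiin}
\Phi_{\rm in}(x,\mu)=\frac{\alpha}{2\pi}\int_{Q_0^2}^{\mu^2}
\frac{dQ^2}{Q^2}\,(h*F_2)(\xi,Q)\;,\qquad h(u)=1+(1-e^{-u})^2 .
\end{equation}
The omitted low-$Q^2$ emission is positive. We now bound
\eqref{Phiin} from below in four steps.

\emph{Input.} We use the Les Houches benchmark distributions
\cite{LH}. At $Q_0$ they are
\begin{gather*}
xu_v=5.1072\,x^{0.8}(1-x)^3,\qquad xd_v=3.06432\,x^{0.8}(1-x)^4,\\
x\bar d=0.1939875\,x^{-0.1}(1-x)^6,\qquad \bar u=(1-x)\bar d,\qquad
s=\bar s=0.2(\bar u+\bar d),
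\end{gather*}
with a non-negative gluon and $\alpha_s(Q_0)=0.35$. For
$F_2=\sum_qe_q^2\,x(q+\bar q)$ they give
\begin{equation}\label{input}
F_2(\xi,Q_0)\geq x^2(2.08\,\xi^3+0.05\,\xi^7)
=12.48\,T_3+252\,T_7\;,\qquad T_n=\frac{x^2\xi^n}{\Gamma(n+1)}\;.
\end{equation}
This inequality is checked directly. At $\xi=0,0.5,\dots,3.5$ the ratio
of its two sides is 1.09, 1.03, 1.02, 1.04, 1.05, 1.03, 1.03, 1.10,
with a minimum of 1.017 near $\xi=0.85$. For $\xi>3.5$ the right side
decreases from 0.375, while the left side stays above 0.39.

\emph{Evolution.} Define
$\nu(Q)=(4/3\pi)\int_{Q_0^2}^{Q^2}\alpha_s\,d\ln Q'^2$. The gluon term
in the LO DGLAP equation is a non-negative source. Hence
$F_2\geq F$, where $F$ has the same initial value, vanishes for
$\xi<0$, and obeys
\begin{equation}\label{dglap}
\frac{\partial F(\xi)}{\partial\nu}=\int_0^\infty\!du\,\kappa(u)\,
[F(\xi-u)-F(\xi)]\;,\qquad \kappa(u)=\frac{1+e^{-2u}}{2(e^u-1)}\;.
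\end{equation}
Since $\kappa=e^{-3u/2}\cosh u/[2\sinh(u/2)]\geq e^{-3u/2}/u$, we can
write
\begin{equation}
\kappa(u)=\frac{e^{-2u}}u+r(u)\;,\qquad r\geq0\;,\qquad
R=\int_0^\infty\!r\,du=\gamma_E+\ln2-\frac34\;.
\end{equation}
Equation \eqref{dglap} multiplies the Laplace transform $\tilde F(N)$ by
\begin{equation}
(1+N/2)^{-\nu}\,e^{-\nu R}\,e^{\nu\tilde r(N)}\;.
\end{equation}
The last factor is the transform of $\delta+\nu r+\nu^2r*r/2+\dots$,
where every term is non-negative. Keeping only $\delta$, and using
$\tilde T_n=(N+2)^{-n-1}$, we obtain
\begin{equation}\label{evol}
F(\xi,\nu)\geq e^{(3/4-\gamma_E)\nu}\,
(12.48\,T_{3+\nu}+252\,T_{7+\nu})\;.
\end{equation}
The form of this expression is Gross's large-$x$ solution \cite{Gross}.
Here it is an inequality valid at all $x$.

\emph{Photon emission.} One has $h=T_0+\sum_{j\geq1}(2^{j+1}-2)T_j$ and
$T_j*T_n=T_{n+j+1}$. Therefore $h*F\geq K_\nu$, where
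\begin{align}
K_\nu&=e^{(3/4-\gamma_E)\nu}\,(12.48\,G_{4+\nu}+252\,G_{8+\nu})\;,
\label{K}\\
G_n&=T_n+\sum_{j\geq1}(2^{j+1}-2)\,T_{n+j}
=2^{1-n}P(n,2\xi)-2x\,P(n,\xi)+T_n\;,\nonumber
\end{align}
and $P$ is the regularized lower incomplete gamma function.

\emph{Scale integral.} Between flavour thresholds,
$\Delta\nu=(16/3\beta_0)\,\Delta\ln(1/\alpha_s)$ with
$\beta_0=11-2n_f/3$. The benchmark has $n_f=4$ from $Q_0$ and
thresholds at 4.5 and 175 GeV. At $Q=4.5$ GeV, 175 GeV, 380 GeV and 20
TeV this gives $\nu=0.275$, 0.763, 0.834 and 1.119.

Split \eqref{Phiin} at $Q_*=380$ GeV. For $\mu\leq20$ TeV, the mean of
$\nu$ with respect to $\ln Q^2$ is at most 0.4997 on the lower interval
and at most 0.986 on the upper one.

The function $h*F$ is non-decreasing in $\xi$, because $h$ is and
$F\geq0$. By \eqref{dglap} it is then non-increasing in $\nu$. We thus
keep a lower bound if we add a constant to $\nu$ on each interval, so as
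to make the means exactly $1/2$ and $1$.

Finally, the series for $K_\nu$ consists of positive terms $e^{g(\nu)}$
with $g''\geq-\psi'(5)>-0.222$, where $\psi'$ is the trigamma function.
On each interval $\nu$ varies by less than 0.84, so its variance is
below $0.84^2/4$. Jensen's inequality gives
\begin{equation}
\langle e^g\rangle\geq e^{\langle g\rangle}\geq
e^{g(\langle\nu\rangle)-0.111\,\mathrm{Var}\,\nu}
\geq0.98\,e^{g(\langle\nu\rangle)}\;.
\end{equation}
The result is
\begin{gather}
\Phi_{\rm in}(x,\mu)\geq\ell_1\,k_{1/2}(x)+\ell_2\,k_1(x)\;,\qquad
k_\nu=0.98\,\frac\alpha{2\pi}K_\nu\;,\label{bound}\\
\ell_1=\ln\frac{\min(\mu,Q_*)^2}{Q_0^2}\;,\qquad
\ell_2=\max\Big(0,\ln\frac{\mu^2}{Q_*^2}\Big)\;.\nonumber
\end{gather}
We use the right side of \eqref{bound} from now on. Its ingredients are
listed in Tab.~\ref{tab:1}.

As a check, the photon then carries 0.36\% of the proton momentum at
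$\mu=380$ GeV, of which 0.15\% is elastic. The data-driven LUXqed
value is already 0.43\% at 100 GeV \cite{LUX}. By this measure our flux
is conservative.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}\hline
$x$&$10^3\,\Phi_{\rm el}$&$10^3\,k_{1/2}$&$10^3\,k_1$\\\hline
0.8&0.0031&0.00024&0.00005\\
0.566&0.121&0.0096&0.0034\\
0.4&0.533&0.0490&0.0214\\
0.283&1.192&0.129&0.0647\\
0.2&2.071&0.248&0.137\\
0.1&4.49&0.576&0.355\\
0.05&7.51&0.983&0.647\\
0.025&10.77&1.423&0.977\\
0.0125&14.07&1.848&1.308\\
0.00625&17.36&2.215&1.606\\
0.003125&20.62&2.506&1.851\\\hline
\end{tabular}
\caption{Photon distributions from \eqref{Phiel} and \eqref{bound}.
For $\mu\geq Q_*$, $\ell_1=11.19$.}
\label{tab:1}
\end{table}

\subsection{SM backgrounds}

Unlike \eqref{bound}, the backgrounds below are estimates, chosen to err
on the high side. We select $|\cos\theta|<c$ in the diphoton rest frame
and $|m_{\gamma\gamma}/m_a-1|<w$. The diphoton efficiency is
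$\varepsilon=0.9$.

The main untagged background is quark annihilation, with
\begin{equation}
\hat\sigma_{u\bar u}=\frac{2\pi\alpha^2e_u^4}{3m_a^2}
\left[\ln\frac{1+c}{1-c}-c\right].
\end{equation}
At $Q=100$ GeV and $x=0.01$, 0.1, 0.3, 0.5, the evolved benchmark
\cite{LH} has $xu\approx0.80$, 0.65, 0.35, 0.12 and
$x(\bar u+\bar d)/2\approx0.57$, 0.096, 0.009, 0.0006. We represent
these by the larger functions
\begin{equation}
U=1.05\,(1-x)^3\;,\qquad\bar U=0.07\,x^{-1/2}(1-x)^7\;.
\end{equation}
The excess allows for the other flavours; down-type quarks have relative
weight $1/16$. We do not evolve these functions further. This
overestimates the background at high mass, where the quark densities
fall with the scale. Including a factor of 2 for QCD corrections, gluon
fusion and fake photons,
\begin{equation}\label{B}
B_{\rm inc}=2\,\varepsilon\times30\,\mathrm{ab}^{-1}\times
4w\,\hat\sigma_{u\bar u}\times2L[U,\bar U]\;.
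\end{equation}
For $c=0.8$ and $w=0.01$ this is
$5.18\times10^4\,(\mathrm{TeV}/m_a)^2L[U,\bar U]$.

At TeV energies LbL scattering is dominated by the imaginary part of the
$W$ loop \cite{LbL}. We replace each of its logarithms by the largest
one, $\lambda=\ln(\hat s/M_W^2)$. The three large amplitudes
$|M_{++++}|$, $|M_{+-+-}|$ and $|M_{+--+}|$ are then
$16\pi\alpha^2\lambda$ times $\hat s^2/(\hat t\hat u)$, $\hat u/\hat t$
and $\hat t/\hat u$, respectively. For $c=0.8$,
\begin{equation}\label{lbl}
\hat\sigma_{\rm LbL}\simeq\frac{4\pi\alpha^4\lambda^2}{\hat s}
\int_{-c}^{c}dz\,\frac{(3+z^2)^2}{(1-z^2)^2}
=467\,\frac{\alpha^4\lambda^2}{\hat s}\;.
\end{equation}
This adds less than 1\% to \eqref{B}, but it matters once a proton is
tagged. Its interference with the resonance is constructive, of relative
size $\mathrm{Im}\,M_{++++}/16\pi\lesssim1\%$, and is neglected.

\section{Numerical results}

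We use the Poisson CL$_s$ criterion \cite{Read}. The excluded signal
$S_{95}$ solves
\begin{equation}
\mathrm{Prob}(n\leq n_0\,|\,S_{95}+B)=0.05\,
\mathrm{Prob}(n\leq n_0\,|\,B)\;,
\end{equation}
where $n_0$ is the median background count. For discovery we require
$2[(S+B)\ln(1+S/B)-S]=25$ \cite{Cowan}. The smooth background is assumed
to be fixed by side bands.

The integrals \eqref{lumi} are evaluated as sums over the points
$x=0.8\times2^{-j}$, with weight $\Delta y=\ln2$. At 40 TeV the step is
halved. The accuracy is a few per cent.

\emph{The exclusive floor.} In any analysis, binned or not, the ratio of
the likelihoods with and without signal is
$e^{-S}\prod_i(1+s_i/b_i)\geq e^{-S}$. Here $s_i$ and $b_i$ are the
signal and background densities at the observed events. Summing over any
set of outcomes gives CL$_s\geq e^{-S}$. Hence no signal with
$S<\ln20=3.0$ can be excluded.

For process \eqref{el}, $S$ is largest when $A=1$, all rapidities are
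accepted, and there is no absorption. With
$L_{\rm el}=L[\Phi_{\rm el},\Phi_{\rm el}]$, no search for this process
can exclude a coupling below
\begin{equation}\label{floor}
f_{\rm floor}^{-1}=
\left(\frac{3.0}{7.34\times10^{10}\,L_{\rm el}}\right)^{1/2}
\mathrm{TeV}^{-1}\;.
\end{equation}
Finite-width corrections are of order $\Gamma_a/m_a$, which is at most
3\% in the range considered.

\emph{Untagged search.} We accept all three processes
\eqref{el}--\eqref{dd}, so that $L_{\rm inc}=L[\Phi,\Phi]$ with
$\mu=m_a/2$. No forward detector or exclusivity veto is used. There is
then no survival factor and no background from accidental protons.

We require $|y|<2.5\ln2=1.73$, which keeps both photons within
$|\eta|<4$. The 0.7\% constant term of the reference calorimeter
\cite{FCC} gives a mass resolution of 0.5\%. The ALP decays
isotropically, so the angular acceptance equals $c$. Two selections are
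used.
\begin{description}
\item[--] Up to 28.3 TeV, $c=0.8$ and $w=0.01$. The window contains a
fraction $0.95-41\,\Gamma_a/m_a$ of the peak, and
$\Gamma_a/m_a<10^{-3}$ at the limits found below. We take $A=0.67$.
\item[--] At 40 TeV, $c=0.95$ and $w=0.05$. The window contains a
fraction $(2/\pi)\arctan(2wm_a/\Gamma_a)$, and
$\Gamma_a/m_a\lesssim0.01$. We take $A=0.80$.
\end{description}

As an example take $m_a=20$ TeV, where $\ell_2=6.54$. At $x=0.05$, 0.1,
0.2, 0.4 and 0.8, Tab.~\ref{tab:1} gives $10^3\Phi=22.7$, 13.26, 5.74,
1.221 and 0.006. Thus
\begin{equation}
10^6L_{\rm inc}=\ln2\,
(5.74^2+2\cdot13.26\cdot1.221+2\cdot22.7\cdot0.006)=45.5\;.
\end{equation}
Equation \eqref{B} gives $B_{\rm inc}=4.1$, so $S_{95}=5.8$. Equation
\eqref{S} then gives $f_a^{-1}=1.61\times10^{-3}$ TeV$^{-1}$. The other
masses are given in Tabs.~\ref{tab:2} and \ref{tab:3}.

\emph{Search with one tagged proton.} At lower masses $B_{\rm inc}$ is
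large. We therefore require at least one proton with energy loss
$0.0031<x<0.2$, which is inside the acceptance assumed in \cite{IK}.
This loss must match the light-cone momentum fraction of the diphoton
within 3\%. With $\chi$ the indicator function of the acceptance,
\begin{equation}
L_{\rm tag}=2L[\chi\Phi_{\rm el},\Phi]
-L[\chi\Phi_{\rm el},\chi\Phi_{\rm el}]\;.
\end{equation}
The end points of the acceptance have weight $1/2$ in the sums. The
quark recoiling on the inelastic side takes at most a fraction
$Q^2/m_a^2$ of the matched momentum. We keep this fraction to 2\% by
setting $\mu=m_a/7$. The central cuts are unchanged, and
\begin{equation}
B_{\rm tag}=\varepsilon\times30\,\mathrm{ab}^{-1}\times
4w\,\hat\sigma_{\rm LbL}\,L_{\rm tag}+\rho\,B_{\rm inc}\;.
\end{equation}
Here $\rho$ is the fraction of ordinary diphoton events that have a
matching proton.

One source of such events is an elastic photon that passes over 97\% of
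its momentum to a quark or antiquark. The probability is about
$0.03\times3e_u^2(\alpha/2\pi)\ln(\mu^2/\Lambda_{\rm QCD}^2)
\approx8\times10^{-4}$. Multiplying by
$\Phi_{\rm el}(1/U+1/\bar U)\approx0.05$ gives
$\rho\approx4\times10^{-5}$. We take $\rho=10^{-4}$ in the absence of
pile-up. We also show $\rho=10^{-2}$ to illustrate the effect of
pile-up; this value is an assumption. As in \cite{IK}, diffractive
backgrounds and absorption are neglected in this channel.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|cccccccc|}\hline
$m_a$ (TeV)&1.25&2.5&5&10&14.1&20&28.3&40\\\hline
$10^6L_{\rm el}$&860&412&159&43.6&18.5&6.32&1.55&0.203\\\hline
$10^6L_{\rm inc}$&--&2390&1115&333&139&45.5&10.1&1.12\\
$B_{\rm inc}$&72000&10700&1330&113&24.4&4.1&0.45&0.25\\
$S_{95}$&--&204&73&22.5&11.2&5.8&3.0&3.0\\
$S_{5\sigma}$&--&520&186&57&28.6&13.8&6.5&5.5\\\hline
$10^6L_{\rm tag}$&2000&1300&569&149&56.0&--&--&--\\
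$B_{\rm tag}$&28.6&6.5&1.0&0.09&0.02&--&--&--\\
$S_{95}$&11.8&6.4&4.1&3.0&3.0&--&--&--\\\hline
\end{tabular}
\caption{Luminosities, backgrounds and required signals. The tagged
rows use $\rho=10^{-4}$.}
\label{tab:2}
\end{table}

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|cccccccc|}\hline
$m_a$ (TeV)&1.25&2.5&5&10&14.1&20&28.3&40\\\hline
Exclusive floor&0.218&0.315&0.506&0.968&1.49&2.54&5.13&14.2\\\hline
Untagged, 95\%&--&1.32&1.16&1.17&1.28&1.61&2.46&6.74\\
Untagged, $5\sigma$&--&2.11&1.84&1.87&2.05&2.48&3.62&9.13\\\hline
Tagged, $\rho=10^{-4}$&0.346&0.317&0.383&0.639&1.04&--&--&--\\
Tagged, $\rho=10^{-2}$&0.75&0.59&0.57&0.74&1.04&--&--&--\\\hline
Floor/best limit&0.63&0.99&1.3&1.5&1.4&1.6&2.1&2.1\\\hline
\end{tabular}
\caption{Projected limits on $f_a^{-1}$ in units of $10^{-3}$
TeV$^{-1}$. The tagged rows are 95\% C.L. limits. The last row is
dimensionless.}
\label{tab:3}
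\end{table}

Table~\ref{tab:3} has the following features.
\begin{description}
\item[--] The untagged limit is below the floor above about 13 TeV.
Above about 20 TeV even its $5\sigma$ line is below the floor. This
search can discover ALPs that no exclusive search could exclude.

\item[--] At 28.3 and 40 TeV the untagged search needs only three
events and keeps a fraction $A$ of the ALPs produced. By the argument
leading to \eqref{floor}, no photon-fusion search can improve on it by
more than $A^{-1/2}=1.22$ and 1.12, respectively. This ratio is
essentially independent of the photon flux.

\item[--] The tagged limit is below the floor above about 3 TeV. For
$\rho=10^{-2}$ it is still below the floor at 10 and 14 TeV.

\item[--] At 1.25 and 2.5 TeV the floor is not passed. An exclusive
search cannot reach it with our central cuts either. Those cuts give
$10^6L_{\rm el}=611$ and 335, LbL backgrounds of 6.6 and 1.4 events,
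and limits of $4.6$ and $4.9\times10^{-4}$ TeV$^{-1}$. The single tag
improves on these by factors of 1.3 and 1.5.
\end{description}

The untagged result is stable. Doubling the background weakens the
limits by at most 19\%, and changing $\mu$ by a factor of two changes
$\Phi$ by about 5\%. Even with half of the inelastic flux \eqref{bound},
the limits at 20--40 TeV stay below the floor.

The tagged result is less secure. Absorption in process \eqref{sd} is
model dependent and can be strong \cite{Tasevsky}. At 10 TeV, for
$\rho=10^{-4}$, the limit stays below the unabsorbed floor only if the
mean survival factor exceeds about 0.44.

Reference \cite{IK} uses an asymptotic significance of 1.645, which for
$B=0$ corresponds to 1.35 events rather than 3.0. If that criterion is
applied both to the floor and to our searches, the last row of
Tab.~\ref{tab:3} ranges from 1.1 to 1.8 for $m_a\geq5$ TeV.

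\section{Conclusions}

We have obtained the floor \eqref{floor} for exclusive ALP searches in
pp collisions at the FCC-hh, and the LO lower bound \eqref{bound} on the
inelastic photon flux. Together with the background estimates, they show
that an untagged diphoton search surpasses every exclusive search for
$m_a\approx13-40$ TeV. The gain reaches a factor of 2.1 in the coupling.
An ideal exclusive experiment would need 4.4 times more integrated
luminosity to match it.

Under the idealizations of \cite{IK}, a single proton tag extends the
improvement down to about 3 TeV. Below that mass we improve on an
exclusive search with equal cuts, but not on the ideal floor. We have not
considered the ion modes, or the extra production and decay channels of
an electroweak completion.

For comparison, the ATLAS proton-tagged search excludes $f_a^{-1}$ above
$0.04-0.09$ TeV$^{-1}$ for $m_a=0.15-1.6$ TeV \cite{ATLAS}. The best
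CMS--TOTEM limit in the range $0.5-2$ TeV is 0.03 TeV$^{-1}$
\cite{CMS}.

The non-resonant projection of \cite{Tekin}, made for 85 TeV, is
$|\zeta_1|<2.7\times10^{-6}$ TeV$^{-4}$ at $\zeta_2=0$, for a rate
proportional to $48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2$. Exchange of
a heavy ALP gives $\zeta_2=-2\zeta_1=2/(f_am_a)^2$. In the contact
approximation this corresponds to $f_a^{-1}<0.09$ TeV$^{-1}$ at
$m_a=40$ TeV. The untagged resonance search at 100 TeV reaches 0.007
TeV$^{-1}$ at the same mass.

\end{document}
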